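# A Short Proof of the Local Convergence of EM on Gaussian Mixture Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Zhao, Li and Sun on the local linear convergence of the EM algorithm for mixtures of isotropic Gaussians with any number of components and any known weights. The population result follows from an exact identity for the posterior weights and one pointwise Gaussian bound. The proof needs no derivatives, matrix norms or dimension reduction. The finite-sample result follows by writing each posterior weight as an average of indicators of polyhedra. The resulting bounds imply the original ones, and the population bounds do not involve the dimension.

## 1. Introduction

The EM algorithm [5] is the usual way to fit a Gaussian mixture by maximum likelihood. Its general theory only promises a stationary point [11], and with three or more components it can be trapped far from the truth [6]. Zhao, Li and Sun [16] showed that it behaves well locally. Suppose the centers are well separated and each is initialized within a little less than half the minimum separation. Then the iterates approach the true centers at a linear rate, up to statistical error.

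The proofs we know of this result and its refinements differentiate the posterior weights and bound the derivative throughout a neighborhood of the truth. This paper replaces that analysis with three observations.

1. The difference between the current and the true posterior weights is an exact sum over pairs of components. Each term is a confusion weight times the hyperbolic tangent of an affine function whose size is proportional to the current error.
2. Each confusion weight, multiplied by the density of the data, lies below an exponentially small multiple of a single Gaussian density.
3. Each posterior weight is an average of indicators of polyhedra with at most $M-1$ facets, where $M$ is the number of components.

The first two observations reduce the population theorem to the second moment of a univariate Gaussian. The third reduces the finite-sample theorem to counting the ways in which half-spaces can split the sample.

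After a review of earlier work, Section 2 sets up the model and the algorithm. Section 3 states the results, including those of [16] in their original form, and Section 4 proves them. Section 5 gives a refinement and notes what is not covered. The two lemmas are proved in the appendices.

### 1.1 Related work

The strategy of proving that a population update contracts, and then treating the sample update as a perturbation, is due to Balakrishnan, Wainwright and Yu [1]. Global results for two balanced components appear in [4, 12, 13]. For general $M$, Yan, Yin and Sarkar [14] analyzed gradient EM by Taylor's theorem and operator norm bounds. Zhao, Li and Sun [16] treated EM itself. They import moment bounds from [14], rotate the problem into at most $2M$ dimensions, bound the denominator of the update by a separate truncation argument, and cover the parameter space by a net.

Kwon and Caramanis [7] reduced the required separation to order $\sqrt{\log M}$ for balanced mixtures. They use a smaller initial region and sample splitting, and they allow unknown weights and variances. Segol and Nadler [8] obtained this order of separation with an initial radius of almost half the separation. Theirs is the closest argument to ours, and the simplest earlier one that we know. It bounds the expected weight of a wrong component by a one-dimensional integral. It then uses the mean value theorem, operator norms and a reduction of dimension, and follows [16] for finite samples. Bing, Kong and Li [2] allow unknown weights and covariance, and prove contraction by bounding partial derivatives of the EM operator.

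Several ingredients below are borrowed. The split into numerator and denominator and the final induction follow [16]. Controlling a wrong weight through the log-odds of just two components comes from [7, 8], and Lemma 1 is a pointwise form of Chernoff's bound [3]. The hyperbolic tangent is familiar from the two-component theory, where a change of measure also gives Gaussian decay in the separation [12]. Observation 3 is the classical Gumbel-max representation of logit probabilities [15]. What we add is the use of identity (7) and of that representation in the analysis of EM, which we have not seen elsewhere.

## 2. The model and the EM algorithm

Let $\phi$ be the standard Gaussian density on $\mathbb R^d$. The observations $X_1,\dots,X_n$ are i.i.d. with density
$$
p(x)=\sum_{i=1}^M\pi_i\,\phi(x-\mu_i^*),
$$
where $M\ge2$, the weights $\pi_i>0$ are known, and the centers $\mu_i^*$ are unknown. An iterate $\mu=(\mu_1,\dots,\mu_M)$ defines the posterior weights
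$$
w_i(x;\mu)=\frac{\pi_i\phi(x-\mu_i)}{\sum_{k}\pi_k\phi(x-\mu_k)}.
$$
We abbreviate $w_i=w_i(\cdot\,;\mu)$ and $w_i^*=w_i(\cdot\,;\mu^*)$. By definition,
$$
w_i^*(x)\,p(x)=\pi_i\,\phi(x-\mu_i^*). \tag{1}
$$

Write $Pf=\int f(x)p(x)\,dx$ and $P_nf=\frac1n\sum_{\ell}f(X_\ell)$. The *population EM update* is $\mu_i^+=P[w_i\,x]/P[w_i]$, so that
$$
\mu_i^+-\mu_i^*=\frac{P[w_i\,(x-\mu_i^*)]}{P[w_i]}. \tag{2}
$$
The *sample EM update* is the same with $P_n$ in place of $P$.

**Notation.** All norms are Euclidean. The smallest and largest distances between two true centers are $R_{\min}$ and $R_{\max}$. The smallest weight is $\kappa=\min_i\pi_i$, so $\kappa\le 1/M\le 1/2$. The error of an iterate is
$$
D(\mu)=\max_i\|\mu_i-\mu_i^*\|.
$$
For a radius $a\ge0$ we put $\Delta=\frac12R_{\min}-a$.

## 3. Main results

We begin with the contraction coefficient of the population update.

**Theorem 1.** *Suppose $\Delta\ge\sqrt{2\log(3M/\kappa)}$. If $D(\mu)\le a$, then the population update satisfies $D(\mu^+)\le\zeta D(\mu)$, where*
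$$
\zeta=\frac{3M}{\kappa}\,(4R_{\max}^2+1)\,e^{-\Delta^2/2}.
$$

Choosing the radius so that $\zeta$ is small gives an explicit contraction region. Let
$$
a_0=\frac12R_{\min}-\sqrt{2\log\frac{8M(4R_{\max}^2+1)}{\kappa}}.
$$

**Theorem 2.** *If $D(\mu)\le a_0$, then the population update satisfies $D(\mu^+)\le\frac12D(\mu)$.*

The sample iterates converge from the same region, up to statistical error. No sample splitting is needed.

**Theorem 3.** *Suppose $n\ge2$ and*
$$
\eta:=\frac{216R_{\max}}{\kappa}\sqrt{\frac{Md\log n}{n}}\le a_0 .
$$
*With probability at least $1-n^{-Md}$, for every $\mu^0$ with $D(\mu^0)\le a_0$, the sample EM iterates satisfy*
$$
D(\mu^t)\le2^{-t}D(\mu^0)+\eta\qquad\text{for all }t\ge0.
$$

These results contain the three theorems in Section 3 of the arXiv version of [16], which we restate in our notation. Put $d_0=\min\{d,2M\}$, $d_1=\min\{d,M\}$ and $\Lambda=\max\{M/\kappa^2,R_{\max},d_1\}$.

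**Corollary 4** (Zhao, Li and Sun). *There are universal constants $C_0,\dots,C_3>0$ for which the following hold.*

*(a) Suppose $R_{\min}\ge30\sqrt{d_0}$ and*
$$
\Delta\ge\sqrt{d_0}\,\max\Big\{4\sqrt2\,[\log(R_{\min}/4)]_+^{1/2},\ 8\sqrt3,\ 8\log(4/\kappa)\Big\}.
$$
*If $D(\mu)\le a$, then the population update satisfies*
$$
D(\mu^+)\le\frac{3M}{\kappa^2}(2R_{\max}+d_0)^2\,e^{-\Delta\sqrt{d_0}/8}\,D(\mu).
$$

*(b) If $R_{\min}\ge C_0\sqrt{d_1}$ and $D(\mu)\le\frac12R_{\min}-C_1\sqrt{d_1\log\Lambda}$, then the population update satisfies $D(\mu^+)\le\frac12D(\mu)$.*

*(c) Let $\tilde C_2=C_2\log(M(2R_{\max}+\sqrt d))$ and $\tilde C_3=C_3\log(M(3R_{\max}^2+d))$. Suppose the hypotheses of (b) hold for $\mu^0$, and*
$$
\frac{\log n}{n}\le\min\Big\{\frac{\kappa^2}{144\tilde C_2Md},\ \frac{\kappa^2D(\mu^0)^2}{9\tilde C_3R_{\max}^2Md}\Big\}.
$$
*Then with probability at least $1-2M/n$, the sample EM iterates satisfy, for all $t$,*
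$$
D(\mu^t)\le2^{-t}D(\mu^0)+\frac{3R_{\max}}{\kappa}\sqrt{\frac{\tilde C_3Md\log n}{n}}.
$$

## 4. Proofs

### 4.1 Proof of Theorem 1

The product $w_iw_j^*$ is the conditional probability, given $x$, that the point came from component $j$ and is assigned to component $i$ by a draw from the current weights. These are the confusion weights of the introduction. The following lemma, proved in Appendix A, controls both the numerator and the denominator of (2).

**Lemma 1.** *Suppose $D(\mu)\le a<\frac12R_{\min}$ and $i\ne j$. There is a point $m$ with $\|m-\mu_j^*\|\le\frac34R_{\max}$ such that*
$$
w_i(x)\,w_j^*(x)\,p(x)\le e^{-\Delta^2/2}\,\phi(x-m)\qquad\text{for all }x\in\mathbb R^d. \tag{3}
$$

We will show that
$$
\|P[w_i\,(x-\mu_i^*)]\|\le2M(4R_{\max}^2+1)\,e^{-\Delta^2/2}D(\mu), \tag{4}
$$
$$
P[w_i]\ge\tfrac23\kappa. \tag{5}
$$

**Step 1 (the numerator).** Let $\bar\mu_k=\frac12(\mu_k+\mu_k^*)$ and
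$$
s_k(x)=\log\frac{\phi(x-\mu_k)}{\phi(x-\mu_k^*)}=\langle x-\bar\mu_k,\ \mu_k-\mu_k^*\rangle. \tag{6}
$$
The mixing weights and normalizing sums cancel in the ratio $w_iw_j^*/(w_jw_i^*)$, which therefore equals $e^{s_i-s_j}$. Both families of weights sum to one, and $A-B=(A+B)\tanh(\frac12\log\frac AB)$ for $A,B>0$. Hence
$$
w_i-w_i^*=\sum_{j\ne i}\big(w_iw_j^*-w_jw_i^*\big)=\sum_{j\ne i}\big(w_iw_j^*+w_jw_i^*\big)\tanh\frac{s_i-s_j}{2}. \tag{7}
$$

Fix a unit vector $v$. By (1), $P[w_i^*(x-\mu_i^*)]=0$. So (7) expresses $P[w_i\langle x-\mu_i^*,v\rangle]$ as a sum of $2(M-1)$ integrals, one for each product $w_iw_j^*$ or $w_jw_i^*$. By Lemma 1, each integral is at most
$$
e^{-\Delta^2/2}\ \mathbb E\Big[\Big|\tanh\frac{s_i(Y)-s_j(Y)}2\Big|\ |\langle Y-\mu_i^*,v\rangle|\Big] \tag{8}
$$
in absolute value, where $Y\sim\mathcal N(m,I_d)$ and $m$ is within $\frac34R_{\max}$ of $\mu_i^*$ or of $\mu_j^*$.

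Since $a/2\le R_{\max}/4$, each point $y\in\{\mu_i^*,\bar\mu_i,\bar\mu_j\}$ is within $2R_{\max}$ of $m$. Thus, for every vector $u$,
$$
\mathbb E\langle Y-y,u\rangle^2=\langle m-y,u\rangle^2+\|u\|^2\le(4R_{\max}^2+1)\|u\|^2.
$$
Bound the hyperbolic tangent by $\frac12(|s_i|+|s_j|)$, and apply (6) and the Cauchy–Schwarz inequality. This shows that the expectation in (8) is at most $(4R_{\max}^2+1)D(\mu)$. Summing the terms and maximizing over $v$ gives (4).

**Step 2 (the denominator).** We have $w_i\ge w_iw_i^*=w_i^*-\sum_{j\ne i}w_jw_i^*$. Integrating and using (1) and (3),
$$
P[w_i]\ge\pi_i-Me^{-\Delta^2/2}\ge\tfrac23\kappa .
$$

**Step 3.** Substituting (4) and (5) in (2) proves the theorem. ∎

### 4.2 Proof of Theorem 2

Theorem 1 applies with $a=a_0$, and then $\zeta=3/8$. ∎

### 4.3 Proof of Theorem 3

We use the following uniform bound, proved in Appendix B. Put $\varepsilon=3\sqrt{Md\log n/n}$.

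**Lemma 2.** *Suppose $n\ge2$, $R_{\max}\ge1$ and $\varepsilon\le\frac12$. With probability at least $1-n^{-Md}$, for all $i$ and all $\mu\in\mathbb R^{Md}$,*
$$
|(P_n-P)[w_i]|\le6\varepsilon,\qquad\|(P_n-P)[w_i\,(x-\mu_i^*)]\|\le18R_{\max}\varepsilon .
$$

The hypothesis of the theorem gives $a_0>0$, so $R_{\max}\ge1$. It also gives $\eta=72R_{\max}\varepsilon/\kappa\le R_{\max}/2$, so $\varepsilon\le\kappa/144$. Hence Lemma 2 applies, and we work on its event.

Suppose $D(\mu^t)\le a_0$. With $a=a_0$ and $\mu=\mu^t$, the right side of (4) is $\frac\kappa4D(\mu^t)$. The sample version of (2), together with (5) and Lemma 2, gives
$$
D(\mu^{t+1})\le\frac{\frac\kappa4D(\mu^t)+18R_{\max}\varepsilon}{\frac23\kappa-6\varepsilon}\le\frac12D(\mu^t)+\frac12\eta\le a_0,
$$
because the denominator is at least $\kappa/2$. By induction this inequality holds for every $t$, and summing the geometric series completes the proof. ∎

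### 4.4 Proof of Corollary 4

It remains only to compare constants. Take $C_1=4$, $C_3=72^2$, and any $C_0,C_2>0$.

(a) Since $\log(4/\kappa)\ge1$ and $M\le1/\kappa$, we have $\Delta^2\ge64\log(4/\kappa)\ge2\log(3M/\kappa)$. So Theorem 1 applies. Its coefficient is no larger than the stated one, because $1/\kappa\le1/\kappa^2$, $4R_{\max}^2+1\le(2R_{\max}+d_0)^2$, and $\Delta\ge\sqrt{d_0}/4$.

(b) Since $\Lambda\ge8$, we have $8M(4R_{\max}^2+1)/\kappa\le40\Lambda^3\le\Lambda^5$. The stated radius is therefore at most $a_0$, and Theorem 2 applies.

(c) The claim is vacuous for $n=1$, so let $n\ge2$. As in (b), $0\le D(\mu^0)\le a_0$. This forces $R_{\max}\ge1$, so $\tilde C_3\ge72^2$. Let $\eta'$ be the last term in the conclusion of (c). Then $\eta\le\eta'$, and the second condition on $n$ says exactly that $\eta'\le D(\mu^0)$. Hence $\eta\le a_0$, and Theorem 3 applies. ∎

## 5. Discussion

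**Separation and contraction radius.** Zhao, Li and Sun asked whether the factor $\sqrt{d_0}$ in their radius is needed, and the results of [8] show that it is not. It never arises in our proof, because the Gaussian vector $Y$ enters (8) only through three inner products. The dependence on $R_{\max}$ can also be removed in a few lines. The next statement is not used above.

**Proposition 5.** *Theorem 1 also holds with $\zeta=243\,(M/\kappa)\,\Delta^2e^{-\Delta^2/2}$.*

*Proof.* Fix $i\ne j$, and put $D=D(\mu)$, $R=\|\mu_i^*-\mu_j^*\|$ and $\delta=\frac12R-D\ge\Delta>2$. The proofs of Lemma 1 and of the bound on (8) use only the distances involving components $i$ and $j$. They remain valid with $(R,R,D,\delta)$ in place of $(R_{\min},R_{\max},a,\Delta)$.

Let $K=\sqrt{4R^2+1}$, so that $K\le4\delta+4D+1\le9\max\{\delta,D\}$. The expectation in (8) is at most $K^2D$. It is also at most $K$, because $|\tanh|\le1$. Use the first bound if $D\le\delta$ and the second otherwise. In both cases the expectation is at most $81\delta^2D$.

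The function $t^2e^{-t^2/2}$ decreases for $t\ge\sqrt2$, so each of the $2(M-1)$ integrals is at most $81\Delta^2e^{-\Delta^2/2}D$ in absolute value. Dividing by (5) finishes the proof. ∎

In particular, population EM halves the error whenever $D(\mu)\le\frac12R_{\min}-C\sqrt{\log(1/\kappa)}$, for a universal constant $C$. For a radius common to all components, the condition in [8] has an additional term $\log(R_{\min}/\Delta)$ under the square root. On the other hand, [8] gives each component a radius proportional to the distance from its own nearest neighbor, which we do not consider.

**Statistical error.** Theorem 3 removes the factor $\log(M(3R_{\max}^2+d))$ from the bound in [16], but keeps the linear dependence on $R_{\max}$. Sharper error bounds are obtained by longer arguments in [2, 7, 8]. We do not recover those bounds, nor the results for unknown weights and covariances.

## Appendix A. Proof of Lemma 1

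Translate coordinates so that $\mu_j^*=0$, and put $b=\|\mu_i\|$ and $c=\|\mu_j\|$. Then $R_{\min}-a\le b\le R_{\max}+a$ and $c\le a$, so $b-c\ge2\Delta>0$. Define
$$
\lambda=\frac{b-c}{2(b+c)}\in(0,\tfrac12],\qquad m=\lambda(\mu_i-\mu_j).
$$
The triangle inequality gives $\|m\|\le\frac12(b-c)\le\frac34R_{\max}$. Since the weights lie in $(0,1)$,
$$
w_i\le w_i^\lambda\le\Big(\frac{w_i}{w_j}\Big)^{\lambda}=\Big(\frac{\pi_i}{\pi_j}\Big)^{\lambda}e^{\langle x,m\rangle-\lambda(b^2-c^2)/2}=\Big(\frac{\pi_i}{\pi_j}\Big)^{\lambda}e^{\langle x,m\rangle-(b-c)^2/4}.
$$
Multiply by $w_j^*p=\pi_j\phi(x)$, use $\pi_i^\lambda\pi_j^{1-\lambda}\le1$, and complete the square:
$$
w_iw_j^*p\le\phi(x-m)\,e^{\|m\|^2/2-(b-c)^2/4}\le\phi(x-m)\,e^{-(b-c)^2/8}\le\phi(x-m)\,e^{-\Delta^2/2}.\qquad∎
$$

## Appendix B. Proof of Lemma 2

### B.1 Preliminaries

We use three textbook facts.

1. **Symmetrization** [10, Proposition 4.11]. Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, independent of the sample. For a class of integrable functions $g$ and a convex nondecreasing $\Phi$,
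$$
\mathbb E\,\Phi\big(n\sup_g|(P_n-P)g|\big)\le\mathbb E\,\Phi\Big(2\sup_g\Big|\sum_\ell\sigma_\ell\, g(X_\ell)\Big|\Big).
$$
2. **Half-spaces** [10, Propositions 4.18 and 4.20]. The sets $\{x:\langle x,u\rangle\ge t\}$, with $u\in\mathbb R^d$ and $t\in\mathbb R$, cut out at most $(n+1)^{d+1}$ subsets from any $n$ points.
3. **Nets** [9, Corollary 4.2.13 and Lemma 4.4.1]. There is a set $V$ of at most $5^d$ unit vectors such that $\|y\|\le2\max_{v\in V}|\langle y,v\rangle|$ for all $y\in\mathbb R^d$.

Let $\mathcal A$ be the class of intersections of $M-1$ half-spaces. By Fact 2, it cuts out at most $N=(n+1)^{(d+1)(M-1)}\le n^{4Md}$ subsets of the sample. For an integrable function $f$, put
$$
S_f=\sup_{A\in\mathcal A}|(P_n-P)[f\mathbf 1_A]|.
$$
This supremum is measurable, since it is unchanged if the half-spaces are required to have rational coefficients.

### B.2 The proof

**Reduction to polyhedra.** Let $\xi_1,\dots,\xi_M$ be independent standard exponential variables, and let
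$$
A_\xi=\Big\{x:\ \frac{\xi_i}{\pi_i\phi(x-\mu_i)}\le\frac{\xi_k}{\pi_k\phi(x-\mu_k)}\ \text{ for all }k\ne i\Big\}.
$$
After taking logarithms the terms in $\|x\|^2$ cancel, so $A_\xi\in\mathcal A$. Among independent exponential variables with rates $r_1,\dots,r_M$, the $i$th is the smallest with probability $r_i/\sum_kr_k$. Hence $w_i(x;\mu)=\mathbb E_\xi\mathbf 1_{A_\xi}(x)$, and Fubini's theorem gives
$$
|(P_n-P)[fw_i]|\le S_f\qquad\text{for all }i\text{ and }\mu. \tag{9}
$$

**Bounding $S_f$.** Suppose $P[e^{f^2/L^2}]\le2$, and put $\theta=\varepsilon/L$. Apply Fact 1. Given the sample, bound the supremum by a sum over the at most $N$ subsets and the two signs, and use $\cosh t\le e^{t^2/2}$. This yields
$$
\mathbb E\,e^{n\theta S_f}\le2N\ \mathbb E\exp\Big(2\theta^2\sum_\ell f(X_\ell)^2\Big)=2N\Big(P\big[e^{2\varepsilon^2f^2/L^2}\big]\Big)^n\le2Ne^{2n\varepsilon^2}.
$$
The last step is Jensen's inequality, which applies because $2\varepsilon^2\le1$. By Markov's inequality,
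$$
\mathbb P(S_f>3L\varepsilon)\le2Ne^{-n\varepsilon^2}\le2n^{-5Md}. \tag{10}
$$

**Conclusion.** Apply (10) to $f=1$ with $L=2$, and to $f(x)=\langle x-\mu_i^*,v\rangle$ with $L=3R_{\max}$, for each $i$ and each $v\in V$. The latter choice of $L$ is valid because, under each mixture component, $f(X)=\beta+Z$ with $|\beta|\le R_{\max}$ and $Z\sim\mathcal N(0,1)$. As $R_{\max}\ge1$,
$$
P[e^{f^2/L^2}]\le e^{2/9}\,\mathbb E\,e^{2Z^2/9}=\frac{3e^{2/9}}{\sqrt5}<2 .
$$
There are at most $2M5^d$ functions, and $4M5^d\le2^{2+M+3d}\le n^{4Md}$. So, with probability at least $1-n^{-Md}$, all of them satisfy $S_f\le3L\varepsilon$. On this event, (9) and Fact 3 give both inequalities of the lemma. ∎
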